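\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\beginProof{\par\medskip\noindent{\bf Proof }}
\def\endProof{\ {\bf Q.E.D.}\par\medskip}
\def\mC{{\mathbb C}}
\def\mG{{\mathbb G}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\Qb{\overline{\mathbb Q}}
\def\Kb{\overline{K}}
\def\Fp{{\mathfrak p}}
\def\Fq{{\mathfrak q}}
\def\Fm{{\mathfrak m}}
\def\rig{^{\rm rig}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}

\title{\bf On Hrushovski's Theorem for\\ Several Commuting Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
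Hrushovski's proof of the Manin-Mumford conjecture rests on a theorem about
the points of a semiabelian variety that satisfy a linear equation in one
field automorphism. We prove this theorem for any number of commuting
automorphisms of any field of characteristic zero, under a condition on the
equation which is necessary as well as sufficient. The number of cosets is
bounded independently of the equation and of the number of automorphisms: it
obeys the uniform bounds that hold for torsion points, including those which
are optimal in the degree. We also prove a structure theorem for the
solutions of an arbitrary equation.

\vskip 4mm
\noindent{\bf Mathematics Subject Classification:} 14K12, 12H10, 11G10.

\noindent{\bf Keywords and Phrases:} Semiabelian varieties, Partial
difference equations, Manin-Mumford conjecture.
\end{abstract}

\section{Introduction}

Hrushovski deduced the Manin-Mumford conjecture from the theorem below. By a
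{\it coset} we mean a translate of a connected algebraic subgroup, and by a
{\it torsion coset} a translate by a torsion point.

\begin{theor}\label{Hr}
Let $\sigma$ be an automorphism of an algebraically closed field $K$ of
characteristic zero, and $A$ a semiabelian variety over the fixed field.
Suppose that $P\in\mZ[T]$ vanishes at no root of unity, and let $\Gamma$ be
the kernel of $P(\sigma)$ on $A(K)$. Then for every closed subvariety $X$ of
$A$ there are finitely many cosets $X_i\subset X$ with
\begin{equation}\label{ML}
X\cap\Gamma=\bigcup_{i\in I}X_i\cap\Gamma .
\end{equation}
\end{theor}

The original proof \cite{HR} uses the model theory of difference fields
\cite{CH1}, and gives a bound for $|I|$ which depends on~$P$. Pink and
Roessler \cite[Thm.~2.1]{PR1} found a proof by classical algebraic geometry
when $A$ is abelian, $P$ is monic and $X$ is defined over the fixed field.
They extended their method to semiabelian varieties in any characteristic in
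\cite{PR2}; for positive characteristic see also \cite{CH2}. Pillay and
Ziegler \cite{PZ} gave an approach through jet spaces. For torsion points and
groups of finite rank, much better bounds have since been found. Those of
Mart\'\i nez \cite{Mar} and Galateau-Mart\'\i nez \cite{GM} for torsion points
are optimal in the degree of the equations of~$X$. Those of Gao-Ge-K\"uhne
\cite{GGK} and Han-Luo-Yu \cite{HLY} depend on $A$ only through its dimension.

These treatments of Theorem~\ref{Hr} all use the fact that the conjugates of
a solution generate a field of finite transcendence degree. For an equation
in several commuting automorphisms this is false. For example, take the
function field of the pro-algebraic group
$\Hom(\mZ[T_1^{\pm1},T_2^{\pm1}]/(3+T_1+T_2),A)$. Its tautological point
solves $3x+\sigma_1x+\sigma_2x=0$, has an orbit of infinite transcendence
degree, and solves no non-trivial linear equation in a single automorphism
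$\sigma_1^i\sigma_2^j\neq1$. Moreover, by a theorem of Hrushovski (see
\cite{Kik}), fields with two commuting automorphisms have no model companion.
\medskip

In this article we show that the theorem nevertheless holds for such
equations. Let $K$ be any field of characteristic zero with commuting
automorphisms $\sigma_1,\dots,\sigma_d$, and let $A$ be a semiabelian variety
over their common fixed field~$k_0$. We do not assume that the $\sigma_i$ have
commuting extensions to~$\Kb$. Call $P\in\mZ[T_1,\dots,T_d]$ {\it
non-resonant} if it has no zero all of whose coordinates are roots of unity.
Products of such polynomials are non-resonant, so
$$\Gamma:=\{x\in A(K)\mid P(\sigma_1,\dots,\sigma_d)\,x=0
\hbox{ for some non-resonant }P\}$$
is a group. Note that $P$ may vary with~$x$.

\begin{theor}\label{Main}
For this group $\Gamma$ and every closed subvariety $X$ of $A_{\Kb}$, there
are finitely many cosets $X_i\subset X$ satisfying {\rm(\ref{ML})}. Moreover:
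\begin{itemize}
\item[\rm(a)] If $X$ is irreducible and $\Lambda\subset A(\Kb)$ is a subgroup
of finite rank, then {\rm(\ref{ML})} holds for $\Gamma+\Lambda$ with
$|I|\le c(\dim A,\deg X)^{1+\rk\Lambda}$.
\item[\rm(b)] If $A$ is a split torus, or an abelian variety over a number
field with a fixed projective embedding, and $X$ is cut out in $A$ by
equations of degree at most $\delta\ge1$, then {\rm(\ref{ML})} holds with
$|I|\le c(A)\,\delta^{\dim A}$.
\end{itemize}
\end{theor}

In (a) the degree is taken with respect to any polarization, as in
\cite{GGK,HLY}. The constants depend neither on $K$, nor on $d$, nor on the
polynomials; this strengthens Theorem~\ref{Hr} already for $d=1$. The exponent
in (b) is optimal, as one sees from $X=A[n]$ and $K\supset\Qb$. The conclusion
can fail for the kernel of any polynomial that is resonant, and it can fail
for $3+T_1+T_2$ if the automorphisms do not commute. With no hypothesis on the
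polynomial we obtain the following.

\begin{theor}\label{Any}
Let $X\subset A$ be a closed subvariety defined over~$k_0$. Suppose that
$x\in X(K)$ is killed by $P(\sigma_1,\dots,\sigma_d)$ for some non-zero
$P\in\mZ[T_1,\dots,T_d]$. Then there are a connected algebraic subgroup $B$
with $x+B\subset X$ and non-zero vectors $v_1,\dots,v_s\in\mZ^d$ such that
$$(\sigma^{v_1}-1)\cdots(\sigma^{v_s}-1)\,x\in B .$$
\end{theor}

This is an analogue for algebraic varieties of a theorem of Kari and Szabados
\cite{KS} on functions $\mZ^d\to\mZ$ with finitely many values.
\medskip

In Section~2, which is the bulk of the article, we show that all algebraic
relations between points of $\Gamma$ come from linear ones. We take the use of
stabilizers and companion matrices from \cite{PR1} and that of jets from
\cite{PZ}. We also borrow a compactness argument for half-spaces from
Bieri-Strebel \cite{BS} (compare \cite{BL}), and an argument on divisors from
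Cantat-Cornulier \cite{CC}. In Section~3 we deduce Theorem~\ref{Main} by
specializing points of $\Gamma$ to torsion points, and we prove
Theorem~\ref{Any}. The Manin-Mumford conjecture and the bounds quoted above
are used there as input; we do not reprove them. Positive characteristic is
not treated.

\section{Hrushovski's theorem for commuting automorphisms}

Let $G$ be the free abelian group on $T_1,\dots,T_d$, written
multiplicatively and acting on $K$ through $T_i\mapsto\sigma_i$. Put
$R:=\mQ[G]$. The {\it locus} of a point over a field is the smallest closed
subvariety defined over that field which contains the point.

\begin{theor}\label{Locus}
For every $n$ and every $x\in\Gamma^n$, the locus of $x$ over $\overline{k_0}$
is a torsion coset of~$A^n$.
\end{theor}

\noindent{\bf Remark} Neither non-resonance nor commutativity can be dropped,
here or in Theorem~\ref{Main}. Suppose that
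$P(\omega^{a_1},\dots,\omega^{a_d})=0$, where $\omega$ is a primitive $n$-th
root of unity and $a_i\ge0$. Let $C$ be a smooth curve of genus $>n$ over
$\Qb$, embedded in its Jacobian~$A$. Let $K$ be the algebraic closure of the
field generated by independent generic points $c_{j,l}$ of $C$, for
$j\in\mZ/n$ and $l\ge1$. Choose an automorphism $\tau$ over $\Qb$ with
$\tau c_{j,l}=c_{j+1,l}$, and put $\sigma_i:=\tau^{a_i}$. Let $\Psi$ be the
quotient of $T^n-1$ by the $n$-th cyclotomic polynomial. The points
$\Psi(\tau)c_{0,l}$ are killed by $P(\sigma_1,\dots,\sigma_d)$. They are
independent generic points of a variety $X$, hence dense in~$X$. Since
$\dim X\le n$ and $X$ contains a translate of $\pm C$, it is not a coset.

Next let $C$ have genus $2$, and let $K$ be the algebraic closure of the field
generated by independent generic points $x_1,x_2,\dots$ of~$C$. As $C+C=A$, we
can write $3x_l+y_l+z_l=0$ with $y_l,z_l\in C$ algebraic over $\Qb(x_l)$. Both
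are generic, because $-3C$ is not a translate of~$C$. So there are
automorphisms of $K$ with $\sigma_1x_l=y_l$ and $\sigma_2x_l=z_l$ for all~$l$,
and the kernel of $3+\sigma_1+\sigma_2$ is dense in~$C$.

\beginProof
Replacing $A$ by $A^n$ we may take $n=1$. Let $k_0'$ be a finite Galois
extension of $k_0$ which splits the toric part of $A$ and over which all
endomorphisms of the abelian quotient are defined. The subgroup $G'\subset G$
acting trivially on $K\cap k_0'$ has finite index, and its action extends to
$Kk_0'$, trivially on~$k_0'$. The norm of a polynomial $P$ from $\mZ[G]$ to
$\mZ[G']$ is the product of the twists of $P$ by the characters of $G/G'$. It
is a multiple of $P$, and it is non-zero, resp.\ non-resonant, if $P$ is. So
we may assume that $k_0'=k_0$.

Every semiabelian variety occurring below is a product of subquotients of
powers of $A$, and inherits these two properties over~$k_0$. Its connected
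algebraic subgroups are then defined over $k_0$, since such a subgroup is
determined by its toric part and its image in the abelian quotient.
\medskip

Call a field between $k_0$ and $K$ {\it closed} if it is algebraically closed
in~$K$. We work over an arbitrary closed $G$-stable field~$k$. Loci over $k$
of points of $A(K)$ are geometrically irreducible. The group $A(K)/A(k)$ is
torsion free, and we consider the $R$-module
$$V_A:=(A(K)/A(k))\otimes\mQ .$$
The functor $A\mapsto V_A$ is exact and takes isogenies to isomorphisms,
because $A(L)\otimes\mQ$ is the space of Galois invariants in
$A(\overline L)\otimes\mQ$ for any field~$L$. For $k\subset L\subset K$ let
$V_A(L)\subset V_A$ be the span of $A(L)$. Replacing $k$ by a larger closed
field $k'$ replaces $V_A$ by $V_A/V_A(k')$. For $\Sigma\subset V_A$ let
$\cl(\Sigma)$ be the smallest closed field $k'\supset k$ with
$\Sigma\subset V_A(k')$.

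The {\it stabilizer} of a point is the translation stabilizer of its locus
over~$k$. The point is {\it rigid} if its stabilizer is finite. We use four
elementary facts.
\begin{itemize}
\item[(R1)] If $B$ is the identity component of the stabilizer of $x$, the
image of $x$ in $A/B$ is rigid.
\item[(R2)] An isogeny $f$ maps the stabilizer of $x$ onto that of $f(x)$.
Thus rigidity makes sense in $V_A$, and a rigid element has a non-zero
multiple represented by a point with trivial stabilizer.
\item[(R3)] The group $G$ preserves rigidity, and a tuple of rigid points is
rigid.
\item[(R4)] A rigid point stays rigid over every closed field $k'\supset k$.
\end{itemize}
For (R2) note that if $Y$ is the locus of $x$, the components of $f^{-1}f(Y)$
are the translates of $Y$ by $\ker f$. For (R4), if a connected group $B$
stabilizes the locus over $k'$, then $x+B\subset Y$. This is a closed
condition on $x$ defined over $k$, so $Y+B=Y$.

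For a tuple $x\in V_A^r=V_{A^r}$, let $Z(x)\subset\Hom(G,\mC^\times)$ be the
zero set of the ideal $\Ann(x)\subset R$. We call it the {\it support} of $x$,
and put $\dim\emptyset:=-1$.
\medskip

Now let $k$ be the algebraic closure of $k_0$ in $K$, let $x\in\Gamma$ be
killed by the non-resonant polynomial $P$, and let $\bar x\in(A/B)(K)$ be the
rigid point of (R1). Its support contains no torsion point. If $\bar x=0$ in
$V_{A/B}$, then $\bar x$ is defined over $k$, hence fixed by a subgroup $G'$
of finite index. Since $P$ is invertible in $\mQ[G/G']$, the point $\bar x$ is
then torsion, and the locus of $x$ is its fibre. Theorem~\ref{Locus} therefore
follows from the case $Q=1$ of the next statement.

\begin{theor}\label{Drop}
Let $k$ be any closed $G$-stable field, and let $x\in V_A^r$ be rigid and
non-zero. Then the components of $Z(x)$ of maximal dimension are torsion
cosets. If $Q\in R$ vanishes at all torsion points of $Z(x)$, and
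$c\ge d^2\dim A$, then $\dim Z(Q^cx)<\dim Z(x)$.
\end{theor}

\beginProof
For a prime ideal $\Fp$ of $R$ let $m_\Fp(x)$ be the least $m\ge0$ such that
$s\Fp^mx=0$ for some $s\notin\Fp$. It is finite and positive exactly when
$\Fp$ is a minimal prime of $\Ann(x)$. We write $m_P$ when $\Fp=(P)$. An
irreducible element of $R$ is {\it cyclotomic} if it divides $g-1$ for some
$g\in G$, $g\neq1$. Up to a unit it is then a cyclotomic polynomial in one
element of~$G$.

Put $f:=\dim Z(x)$. If $f=d$, then $Q=0$ and there is nothing to prove.
Otherwise let $\Fp$ be a minimal prime of $\Ann(x)$ of dimension~$f$. Number
the variables so that $T_1,\dots,T_f$ are algebraically independent
modulo~$\Fp$. For $i>f$ put $H_i:=\langle T_1,\dots,T_f,T_i\rangle$. Then
$\Fp\cap\mQ[H_i]$ is generated by an irreducible element $P_i$, and
$\Ann(x)\cap\mQ[H_i]\neq0$ for reasons of dimension.

Suppose we know that $P_i$ divides $g_i-1$ for some $g_i\in H_i$, $g_i\ne1$,
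and that $s_iP_i^{d\dim A}x=0$ for some $s_i\in\mQ[H_i]$ prime to~$P_i$. Each
$g_i$ involves $T_i$, so $R/(g_{f+1}-1,\dots,g_d-1)$ is the group algebra of
an abelian group of rank~$f$. This algebra is reduced, and $\Fp$ is one of its
minimal primes. Hence the zero set of $\Fp$ is a union of torsion cosets, so
that $Q\in\Fp$, and the $P_i$ generate $\Fp R_\Fp$. It follows that
$m_\Fp(x)\le c$ and $m_\Fp(Q^cx)=0$, which proves the theorem. What we
supposed is the following statement, applied to the groups~$H_i$.

\begin{theor}\label{Hyp}
Let $k$ be any closed $G$-stable field, let $x\in V_A^r$ be rigid with
$\Ann(x)\neq0$, and let $P\in R$ be irreducible. Then $m_P(x)\le d\dim A$, and
$m_P(x)=0$ unless $P$ is cyclotomic.
\end{theor}

\begin{rem}\label{Rank}
\rm For a support of dimension $f$, the proof of Theorem~\ref{Drop} uses
Theorem~\ref{Hyp} only for groups of rank $f+1$.
\end{rem}

\beginProof
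We use induction on $d$, for all $K$, $k$, $A$ and $r$ at once. The case $d=1$
follows from the first lemma, because $\sigma^n-1$ has no multiple factor.

\begin{lemma}\label{One}
Let $\sigma\in G$, and let $x\in V_A$ be rigid and killed by a non-zero
polynomial in~$\sigma$. Then $\sigma^nx=x$ in $V_A$ for some $n\ge1$.
\end{lemma}

\beginProof
Only one automorphism is involved, so we may extend it and assume that $K$ and
$k$ are algebraically closed. Replace $x$ by
$(x,\sigma x,\dots,\sigma^{m-1}x)$ and $A$ by $A^m$, for suitable~$m$. Then
$\sigma x=Cx$ in $V_A$ for a companion matrix $C\in{\rm GL}_m(\mQ)$. By (R2)
we may take $x$ to be a point with trivial stabilizer. For every $j$ there are
isogenies $f,f'$ of $A$ with $f(\sigma^jx)-f'(x)\in A(k)$.

Let $J_l$ be the coordinate ring of the $l$-th infinitesimal neighbourhood of
$0$ in~$A$. For $z\in A(K)$ with locus $Y$, let $\gamma_l(z)$ be the ideal of
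$Y-z$ in $J_l\otimes K$. This is a $k(z)$-point of a Grassmannian over~$k_0$.
The map $\gamma_l$ commutes with $\sigma$ and is invariant under translation
by $A(k)$. An isogeny $f$ is \'etale, and $f^{-1}f(Y)$ coincides with $Y$
near~$z$. So $f$ induces a linear automorphism of $J_l$ which carries
$\gamma_l(f(z))$ to $\gamma_l(z)$. Therefore $\sigma^j\gamma_l(x)$ is the
image of $\gamma_l(x)$ under a linear transformation with coefficients in~$k$.

If an automorphism $\tau$ of $K/k$ fixes all $\gamma_l(x)$, and $Y$ is the
locus of $x$, then $Y-x=Y-\tau x$, so $\tau x=x$. Hence the increasing fields
$k(\gamma_l(x))$ exhaust $L:=k(x)$, and one of them equals~$L$. Fix this $l$
and a projective embedding of $A$ over~$k_0$. The coordinates of $x$ are forms
over $k$, of some degree $D$, in the Pl\"ucker coordinates of $\gamma_l(x)$.
Applying $\sigma^j$, we see that the coordinates of $\sigma^jx$ are also forms
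of degree $D$ over $k$ in these same Pl\"ucker coordinates. Thus the points
$\sigma^jx$ lie in $A(L)$ and have bounded height with respect to a normal
projective model of $L/k$.

By the Lang-N\'eron theorem \cite[Ch.~6]{Lang}, the $L$-points of bounded
height of an abelian variety over $k$ fall into finitely many classes modulo
$k$-points. Apply this to the abelian quotient of~$A$. For some $j_0$ and
infinitely many $j$ we get $\sigma^jx-\sigma^{j_0}x=c_j+t_j$, with
$c_j\in A(k)$ and $t_j$ an $L$-point of the toric part. The $t_j$ have bounded
height. Their classes span a space of finite dimension, so the divisors of
their coordinates are supported on a fixed finite set of prime divisors. These
divisors therefore take finitely many values, and two of the $\sigma^jx$ agree
in~$V_A$.
\endProof

The next two lemmas do not use the induction hypothesis. Let $S$ be {\it
simple}, that is, $\mG_m$ or a simple abelian variety, and let $E$ be the
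division algebra $\End(S)\otimes\mQ$. By a {\it submodule} of $V_S$ we mean an
$E[G]$-submodule. For an $E$-subspace $N\subset V_S$, let $N\rig$ be the set
of all entries of rigid tuples in $N^r$, for all~$r$. It is an $E$-subspace,
by (R3) and because a rigid tuple stays rigid when a linear combination of its
entries is appended. It is stable under each element of $G$ that
preserves~$N$.

\begin{lemma}\label{Gen}
If $u_1,\dots,u_r\in N$ are $E$-linearly independent modulo $N\rig$, they are
represented by a generic point of $S^r$ over $\cl(N\rig)$.
\end{lemma}

\beginProof
Let $y$ be a rigid tuple in $N$, and put $u:=(u_1,\dots,u_r)$. The connected
stabilizer of $(y,u)$ has the form $0\times B$. Choose a surjection
$\lambda:S^r\to S^{r'}$ whose kernel has identity component~$B$. By (R1) and
(R2) the tuple $(y,\lambda u)$ is rigid, so the entries of $\lambda u$ lie
in~$N\rig$. Hence $r'=0$ and $B=S^r$, so $u$ is generic over~$y$. As $y$ is
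arbitrary, the lemma follows.
\endProof

A {\it piece} of $w\in V_A$ is an element $\pi(\rho w)\in V_S$, where
$\rho\in R$, where $B\subset A$ is a connected subgroup with $\rho w\in V_B$,
and where $\pi:B\to S$ is a simple quotient with connected kernel. A piece
remains a piece when $k$ is enlarged.

\begin{lemma}\label{Piece}
Let $\Fp$ be a minimal prime of $\Ann(w)$.
\begin{itemize}
\item[\rm(a)] There is a piece $v$ of $w$ with
$m_\Fp(v)\ge m_\Fp(w)/\dim A$ which is killed by $\Fp^{m_\Fp(v)}$.
\item[\rm(b)] There is a piece $v\neq0$ of $w$ such that $E[G]v$ is a torsion
free $R/\Fp$-module.
\end{itemize}
\end{lemma}

\beginProof
Let $\pi:A\to S$ be a simple quotient with connected kernel~$B$. Put
$m:=m_\Fp(w)$ and $m':=m_\Fp(\pi w)$, and choose $s\notin\Fp$ with
$s\Fp^{m'}\pi w=0$. If $m'\ge m/\dim A$, take $v:=\pi(sw)$. Otherwise
$s\Fp^{m'}w\subset V_B$ contains an element $w'$ with
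$m_\Fp(w')=m-m'>m\dim B/\dim A$, and (a) follows by induction on $\dim A$.
For (b), apply (a) to an element of $Rw$ with annihilator~$\Fp$. This gives a
piece $v$ with annihilator~$\Fp$. Replace $v$ by $sv$, where $s\notin\Fp$
kills the torsion of the finitely generated $R/\Fp$-module $E[G]v$.
\endProof

Now let $d\ge2$ and assume Theorem~\ref{Hyp} for smaller ranks. By
Remark~\ref{Rank}, we may use Theorem~\ref{Drop} for every subgroup
$H\subset G$ and every closed $H$-stable base field, provided that the support
in $\Hom(H,\mC^\times)$ has dimension at most $d-2$.

Let $P\in R$ and $\alpha\in\Hom(G,\mR)$ be non-zero. Multiply $P$ by an
element of $G$ so that the maximum of $\alpha$ on its monomials is~$0$. Let
$P_\alpha\in\mQ[\ker\alpha]$ be the sum of the terms where this maximum is
attained. Up to units there are only finitely many $P_\alpha$, one for each
face of the Newton polytope that occurs. If $Py=0$, then
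$P_\alpha^my=(P_\alpha-P)^my$. So for every $h\in G$ we have
\begin{equation}\label{Half}
P_\alpha^m\,hy\in\sum_{\alpha(g)<0}\mQ\,gy\qquad\hbox{for all large }m .
\end{equation}

The remaining two lemmas pull in opposite directions. The first produces
submodules with zero rigid part, and the second shows that they cannot come
from~$x$.

\begin{lemma}\label{Lin}
Let $P\in R$ be irreducible and not cyclotomic. Let $M\subset V_S$ be a
non-zero finitely generated submodule which is a torsion free $R/(P)$-module.
Then $M$ has a non-zero submodule $N$ with $N\rig=0$.
\end{lemma}

\beginProof
Suppose that $N\rig\neq0$ for all non-zero submodules $N\subset M$. If the
Newton polytope of $P$ has dimension $<d$, we may take $P\in\mQ[H]$ for a
direct factor $H$ of rank $d-1$. A non-zero rigid tuple in $M$ then has
annihilator $(P)$ in $\mQ[H]$, against the induction hypothesis. So the Newton
polytope has dimension $d$, and $P$ divides no~$P_\alpha$.

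Shrinking $M$, we may assume that all its non-zero submodules have the same
rank over $R/(P)$. Put $V:=V_S$ and $c:=d^2\dim S$. We shall find a non-zero
submodule defined over a finitely generated field, and see that this is
impossible.
\medskip

{\it Step 1. For every $Q\in R$ prime to $P$ there is a non-zero submodule
$M_Q\subset M$ with the following property. Let $H\subset G$ be a subgroup
with $Q\in\mQ[H]$, and $k'\supset k$ a closed $H$-stable field. Suppose that
the $H$-supports of all elements of $M$, taken modulo $V(k')$, lie in a closed
set of dimension $\le d-2$ at whose torsion points $Q$ vanishes. Then
$M_Q\subset V(k')$.}

Put $M_0:=M$ and $M_{j+1}:=Q^cM_j\rig$. These submodules are non-zero, and do
not depend on $H$ or~$k'$. A rigid tuple in $M_j$ stays rigid over~$k'$. So
Theorem~\ref{Drop} shows, by induction on $j$, that the elements of $M_j$ have
$H$-supports of dimension $\le d-2-j$ modulo $V(k')$. Take $M_Q:=M_{d-1}$.
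\medskip

{\it Step 2. We may assume that $K$ has finite transcendence degree $n$ over
$k$, and that $\cl(N)=K$ for all non-zero submodules $N\subset M$.}

By the Manin-Mumford theorem for tori \cite{Lau}, the torsion zeros of $P$ lie
in finitely many proper algebraic subgroups. So some product $Q$ of elements
$g-1$ with $g\neq1$ vanishes at all of them, and $Q$ is prime to~$P$. For a
non-zero submodule $N$, the quotient $M/N$ is killed by $P$ and by an element
prime to~$P$. Step~1 with $H=G$ gives $M_Q\subset V(\cl(N))$. Replacing $M$ by
$M_Q$, and then $K$ by $\cl(M)$, we obtain the second assertion.

Let $y$ be a tuple of generators of $M$, and let $\alpha\neq0$. By
(\ref{Half}), Step~1 applies to $Q=P_\alpha$, $H=\ker\alpha$ and
$k'=\cl(gy\mid\alpha(g)<0)$. So $V(k')$ contains a non-zero submodule, and
$k'=K$. Thus $y$ is algebraic over $k(gy\mid g\in F_\alpha)$ for a finite set
$F_\alpha$ on which $\alpha<0$.

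For a moment write $G=\mZ^d$ additively, with its Euclidean norm. By
compactness of the unit sphere, there are $\epsilon>0$ and finitely many of
the sets $F_\alpha$ such that every unit vector has scalar product
$\le-\epsilon$ with all elements of one of them. Apply this to $g/|g|$. If
$|g|$ is large, then $|g+h|<|g|$ for all $h$ in the corresponding set, so $gy$
is algebraic over the $g'y$ with $|g'|<|g|$. By induction on $|g|^2$, all $gy$
are algebraic over finitely many of them. This is the first assertion.
\medskip

{\it Step 3. Some non-zero submodule $N\subset M$ lies in $V(L)$ for a
$G$-stable field $L$ which is finitely generated over~$k$.}

Put $b:=(d-1)(n+c)$. We first prove the following.

\begin{itemize}
\item[$(*)$] Let $H\subset G$ be a subgroup, $Q\in\mQ[H]$, and $L\supset k$ an
$H$-stable field over which $K$ is algebraic. Let $W\subset V/V(L)$ be an
$E[H]$-submodule each of whose elements is killed by a power of $Q$ and has
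$H$-support of dimension $\le d-2$. Then $Q^bW=0$.
\end{itemize}
Averaging a point over its conjugates over $L$ defines an $E[H]$-linear
projection $V\to V(L)$. So we may regard $W$ as an $E[H]$-submodule of~$V$. By
Lemma~\ref{Gen} we have $\dim_E(W/W\rig)\le n$, hence $Q^nW\subset W\rig$. By
Theorem~\ref{Drop}, passing from $W\ne0$ to $Q^{n+c}W$ lowers the largest
dimension of a support. Repeating this $d-1$ times gives~$(*)$.

By Step~2 and Lemma~\ref{Gen}, every non-zero submodule $N\subset M$
equals~$N\rig$. It is therefore generated by the entries of a tuple of points
$y_N$ with trivial stabilizer. If these entries lie in $V(L)$ for some
field~$L$, then $y_N$ is defined over~$L$. Indeed, a conjugate of $y_N$ over
$L$ differs from $y_N$ by a torsion point and has the same locus, so that
torsion point lies in the stabilizer. Hence $L_N:=k(gy_N\mid g\in G)$ is the
smallest field $L\supset k$ with $N\subset V(L)$. By Step~2, $K$ is algebraic
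over~$L_N$.

Let $Q$ be the product of the finitely many $P_\alpha$, and put $N:=Q^bM$ and
$N':=Q^bN$. Apply $(*)$ with $H=G$ to the image of $M$ in $V/V(L_{N'})$, which
is killed by $P$ and $Q^{2b}$. We get $N\subset V(L_{N'})$, that is,
$L_N=L_{N'}$.

For $\alpha\neq0$ put $L_\alpha:=k(gy_N\mid\alpha(g)<0)$. The field $K$ is
algebraic over $L_\alpha$, because it is algebraic over finitely many $gy_N$,
and a finite subset of $G$ can be translated into the half-space. By
(\ref{Half}) we can apply $(*)$ to $H=\ker\alpha$, the element $P_\alpha$, and
the image of $N$ in $V/V(L_\alpha)$. This gives
$N'\subset P_\alpha^bN\subset V(L_\alpha)$. So $L_N=L_{N'}\subset L_\alpha$,
and $y_N$ is defined over $L_\alpha$ for every~$\alpha$. The compactness
argument of Step~2, with ``defined over'' in place of ``algebraic over'', now
shows that $L:=L_N$ is finitely generated.
\medskip

{\it Step 4. The contradiction.}

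Every non-zero $f\in N$ generates an $R$-module isomorphic to $R/(P)$, which
has infinite dimension because $d\ge2$. If $S$ is abelian, then $V(L)$ has
finite dimension by the Lang-N\'eron theorem, and we are done.

Let $S=\mG_m$. The group $G$ acts on the set $\mathcal V$ of normalized
discrete valuations of $L/k$, and each $f\in V(L)$ defines a function
$\nu\mapsto\nu(f)$ on $\mathcal V$, equivariantly. Let
$\mathcal D\subset\mathcal V$ be the set of prime divisors of a normal
projective model of $L/k$. The restriction of this function to $\mathcal D$
has finite support and determines~$f$. Each $g\in G$ induces an isomorphism
between dense open subschemes of the model, so $g\mathcal D$ differs from
$\mathcal D$ by a finite set. In particular only finitely many orbits meet
both $\mathcal D$ and its complement.

Fix $f\in N$, $f\ne0$. It follows that only finitely many orbits $O$ meet
$\mathcal D$ and satisfy $f|_O\neq0$. If one of them is fixed by some
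$g\neq1$, we remove it by replacing $f$ with $(g-1)f$, which is non-zero. So
we may assume that all these orbits are free. For $d\ge2$, a subset of $\mZ^d$
which differs from each of its translates by a finite set is finite or
cofinite. If $O\cap\mathcal D$ were cofinite in $O$, then $f|_O$ would be a
non-zero function of finite support on $G$ killed by $P$, which is impossible
as $R$ is a domain. So all the sets $O\cap\mathcal D$ are finite. The divisors
of all $gf$ are supported on their union, and $Rf$ has finite dimension. This
is again a contradiction.
\endProof

\begin{lemma}\label{NoLin}
Let $x=(x_1,\dots,x_r)$ and $P$ be as in Theorem~\ref{Hyp}. Put
$j:=(d-1)\dim A$ if $P$ is cyclotomic, and $j:=0$ otherwise. Let $v\in V_S$ be
a piece of some $P^jx_i$, and $N\subset E[G]v$ a submodule with $N\rig=0$.
Then $m_P(u)=0$ for all $u\in N$.
\end{lemma}

\beginProof
We choose a surjection $\alpha:G\to\mZ$ with kernel $H$, an irreducible
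$P_1\in\mQ[H]$, and $Q\in\mQ[H]$. If the Newton polytope of $P$ has dimension
$<d$, we arrange that $P\in\mQ[H]$, and put $P_1:=P$ and $Q:=1$. Otherwise we
let $\alpha$ define a facet of the polytope, let $P_1$ be a factor of
$P_\alpha$, and put $Q:=P_1^{(d-1)\dim A}$. In both cases $Q$ is prime to~$P$.

Choose $\sigma\in G$ with $\alpha(\sigma)=-1$. Put
$$G_-:=\{g\mid\alpha(g)\le0\},\qquad R_-:=\mQ[G_-]=\mQ[H][\sigma],\qquad
\Fm:=(P_1,\sigma)\subset R_- .$$
With $P$ normalized as before (\ref{Half}), the prime ideal $\Fm$ contains
$PR_-=PR\cap R_-$. Put $k':=\cl(G_-x)$ and $N_-:=N\cap V_S(k')$.

We claim that $N_-$ is finitely generated over~$R_-$. For a closed field
$k''\supset k$ let $\Omega(k'')\subset\Omega_{K/k}$ be the $K$-span of the
differentials of its elements; in characteristic zero this span
determines~$k''$. The space $\Omega(k')$ is a finitely generated left module
over the skew monoid ring $K[G_-]$. This ring is left Noetherian, being an
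iterated skew polynomial and skew Laurent polynomial ring over a field. An
$E[G_-]$-submodule $N'\subset N_-$ gives a $K[G_-]$-submodule
$\Omega(\cl(N'))$ of $\Omega(k')$. By Lemma~\ref{Gen} and the hypothesis
$N\rig=0$, this construction preserves strict inclusions. So $N_-$ is
Noetherian over $E[G_-]$, which proves the claim.

Fix $u\in N$. By the definition of a piece, there is a finite set $F\subset G$
such that, for every $s\in R$, we have $su\in V_S(k')$ as soon as
$sP^jhx_i\in V_A(k')$ for all $h\in F$. For $m\ge0$ consider the tuple
$(\sigma^{-m}hx)_{h\in F}$ over the $H$-stable field~$k'$. It is rigid, and by
(\ref{Half}), applied to a non-zero element of $\Ann(x)$, it is killed by a
non-zero element of $\mQ[H]$. By Theorem~\ref{Hyp} for $H$, it is killed over
$k'$ by $s_mQP^j$ for some $s_m\in\mQ[H]$ prime to~$P_1$. Therefore
$$s_mQu\in\sigma^mN_-\qquad\hbox{with }s_m\notin\Fm .$$
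In the localization $N_\Fm$ of the $R_-$-module $N$, the element $Qu$ thus
lies in $\bigcap_m\sigma^m(N_-)_\Fm$. This intersection is zero by Krull's
theorem. So $tQu=0$ for some $t\in R_-\smallsetminus\Fm$, and $tQ$ is prime
to~$P$.
\endProof

We can now complete the induction. Suppose first that $P$ is not cyclotomic
and that $m_P(x_i)>0$ for some~$i$. Lemmas \ref{Piece}(b) and \ref{Lin} give a
piece $v$ of $x_i$ and a non-zero submodule $N\subset E[G]v$, torsion free
over $R/(P)$, with $N\rig=0$. This contradicts Lemma~\ref{NoLin}.

Suppose next that $P$ is cyclotomic and that $m_P(x_i)>d\dim A$. By
Lemma~\ref{Piece}(a), the element $P^{(d-1)\dim A}x_i$ has a piece $v$ which
is killed by a power of $P$ and has $m_P(v)\ge2$. Put $M:=E[G]v$. By
Lemma~\ref{One}, every rigid tuple in $M$ is killed by $P$ itself. So
$PM\rig=0$, and the class of $v$ in $M/M\rig$ has $m_P>0$. Now replace $k$ by
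the $G$-stable field $\cl(M\rig)$, over which $x$ is still rigid. By
Lemma~\ref{Gen} the image of $M$ becomes $M/M\rig$, and every tuple in it has
a coset as its locus. So this image has zero rigid part, which again
contradicts Lemma~\ref{NoLin}. Theorem~\ref{Hyp} is proved, and with it
Theorems \ref{Drop} and~\ref{Locus}.
\endProof

\section{Proof of the main theorems}

We begin by recalling the arithmetic results that we need. For a closed
subvariety $X$ and a subgroup $\Lambda$ of a semiabelian variety, let
$\kappa(X,\Lambda)$ be the least number of cosets contained in $X$ which cover
$X\cap\Lambda$.

\begin{theor}\label{Known}
Let $A$ be a semiabelian variety over an algebraically closed field $k_1$ of
characteristic zero.
\begin{itemize}
\item[\rm(i)] The number $\kappa(X,\Tor(A))$ is finite, and it is bounded as
$X$ runs through the fibres of an algebraic family.
\item[\rm(ii)] For irreducible $X$ and $\Lambda\subset A(k_1)$ of finite rank,
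$\kappa(X,\Lambda)\le c(\dim A,\deg X)^{1+\rk\Lambda}$.
\item[\rm(iii)] If $k_1=\Qb$ and $A$, $X$, $\delta$ are as in
Theorem~\ref{Main}{\rm(b)}, then
$\kappa(X,\Tor(A))\le c(A)\,\delta^{\dim A}$.
\end{itemize}
\end{theor}

The finiteness in (i) is the Manin-Mumford conjecture \cite{Ray,Hin,McQ}, and
the boundedness follows from it by Scanlon's automatic uniformity \cite{Sca}.
Part (ii) is \cite[Thm.~1.1]{GGK} for abelian varieties and
\cite[Thm.~1.1]{HLY} in general. Part (iii) is \cite{Mar} for tori and
\cite[Thm.~1.10]{GM} for abelian varieties. Parts (ii) and (iii) are used only
for (a) and (b) of Theorem~\ref{Main}, respectively.
\medskip

Return to the situation of Theorem~\ref{Main}. Let
$k_1\subset\overline{k_0}$ be an algebraically closed field over which $A$ is
defined. Let $U$ be a variety over $k_1$ and $\mathcal X\subset A\times U$ a
closed subvariety. The next lemma is well known and goes back to Bogomolov
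\cite{Bo}; we include a short argument.

\begin{lemma}\label{Fin}
There is a finite set $\mathcal B$ of connected algebraic subgroups of $A$
such that every maximal coset in a geometric fibre of $\mathcal X$ is a
translate of a member of~$\mathcal B$.
\end{lemma}

\beginProof
Work over an uncountable algebraically closed field. For $u\in U$, $a\in A$
and a subspace $\mathfrak b\subset\Lie A$, the condition that the formal group
$\exp\mathfrak b$ lies in $\mathcal X_u-a$ is Zariski closed. So the subspaces
which are maximal with this property for some $(u,a)$ form a constructible
set. The Zariski closure of $\exp\mathfrak b$ is a connected algebraic group,
so these subspaces are exactly the Lie algebras of the groups in question.
There are only countably many such groups, and a countable constructible set
is finite.
\endProof

\begin{lemma}\label{Spec}
Let $u\in U(\Kb)$, and let $\Lambda\subset A(\Kb)$ have finite rank. Suppose
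that $\kappa(\mathcal X_{u'},\Lambda')\le N$ for all $u'\in U(k_1)$ and all
subgroups $\Lambda'\subset A(k_1)$ of rank at most $\rk\Lambda$. Then
$\kappa(\mathcal X_u,\Gamma+\Lambda)\le N$.
\end{lemma}

\beginProof
Let $C_m\subset A^m\times U$ be the set of $(a_1,\dots,a_m,u')$ such that the
$a_i$ can be covered by at most $N$ translates of members of $\mathcal B$
contained in $\mathcal X_{u'}$. It is closed and defined over~$k_1$.

Take points $\gamma_i+\lambda_i\in\mathcal X_u$ with $\gamma_i\in\Gamma$ and
$\lambda_i\in\Lambda$, for $1\le i\le m$. Let $W$ be the locus of
$(\gamma,\lambda,u)\in A^m\times A^m\times U$ over~$k_1$. Torsion cosets are
defined over $k_1$, so by Theorem~\ref{Locus} the first projection maps $W$
dominantly to a torsion coset. Hence the points
$(\gamma',\lambda',u')\in W(k_1)$ with $\gamma'$ torsion are dense in~$W$. For
such a point the $\lambda_i'$ satisfy every linear relation over $\mZ$ that
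holds among the~$\lambda_i$. So the points $\gamma_i'+\lambda_i'$ of
$\mathcal X_{u'}$ generate a group of rank at most $\rk\Lambda$. By the
hypothesis and Lemma~\ref{Fin} we get $(\gamma'+\lambda',u')\in C_m$. By
density, $(\gamma+\lambda,u)\in C_m$.

Thus every finite subset of $\Sigma:=\mathcal X_u\cap(\Gamma+\Lambda)$ has a
covering of the required kind. Such a covering is described by $N$ members of
$\mathcal B$ and an assignment of an index to each point. Since
$\mathcal B^N\times\{1,\dots,N\}^\Sigma$ is compact, one choice works for all
of~$\Sigma$.
\endProof

Now write $X=\mathcal X_u$, where $u$ is a generic point of a variety $U$
over~$k_1$. We take $k_1=\Qb$ for part (b), and $k_1=\overline{k_0}$
otherwise. After shrinking $U$, all geometric fibres of $\mathcal X$ have the
same degree as $X$, are irreducible if $X$ is, and are cut out by equations of
degree $\le\delta$ if $X$ is. Lemma~\ref{Spec} then turns the three parts of
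Theorem~\ref{Known} into the three assertions of Theorem~\ref{Main}.
\endProof

For Theorem~\ref{Any} we use the notation of Section~2 and the reduction made
at the start of the proof of Theorem~\ref{Locus}. Call the elements $g-1$ with
$g\in G$, $g\neq1$, {\it binomials}.

\begin{lemma}\label{Bin}
Let $k$ be a closed $G$-stable field, and let $x\in V_A$ be rigid with
$\Ann(x)\neq0$. Then $x$ is killed by a product of binomials.
\end{lemma}

\beginProof
Take a counterexample $(k,x)$ with $\Ann(x)$ maximal. By Theorem~\ref{Drop},
some minimal prime of $\Ann(x)$ contains a binomial $g-1$. So there is
$\rho\in R$ such that $y:=\rho x$ is non-zero and fixed by~$g$. Over
$k':=\cl(Gy)$ the element $x$ is still rigid, and its annihilator is larger,
since it contains~$\rho$. Hence $w:=\Pi x$ lies in $V_A(k')$ for some product
of binomials~$\Pi$.

No product of binomials kills $w$, so some minimal prime $\Fq$ of $\Ann(w)$
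contains no binomial; and $\Fq\neq0$. By Lemma~\ref{Piece}(b) there is a piece
$v\in V_S(k')$, $v\ne0$, such that $N:=E[G]v$ is torsion free over $R/\Fq$. A
non-zero rigid tuple in $N$ would have annihilator $\Fq$, against
Theorem~\ref{Drop}. So $N\rig=0$.

The element $v$ is algebraic over a finite tuple $y'\in V_A^r$ of conjugates
of~$y$. The field $\cl(y')$ is stable under $g$ and has finite transcendence
degree over~$k$. By Lemma~\ref{Gen}, the $g^iv$ span a space of finite
dimension. Thus $z:=(y',v)$ is killed by a non-zero polynomial in~$g$. Let
$B\subset A^r\times S$ be its connected stabilizer. By (R1) and
Lemma~\ref{One} there is $n\ge1$ with
$$(0,(g^n-1)v)=(g^n-1)z\in V_B .$$
As $v$ is algebraic over $y'$, the projection $B\to A^r$ has finite kernel.
Therefore $(g^n-1)v=0$ and $g^n-1\in\Fq$, a contradiction.
\endProof

Finally let $x$ and $X$ be as in Theorem~\ref{Any}. Let $k$ be the algebraic
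closure of $k_0$ in $K$, and $B$ the connected stabilizer of~$x$. The locus of
$x$ lies in $X$, so $x+B\subset X$. By (R1) and Lemma~\ref{Bin}, a product of
binomials maps the image of $x$ in $A/B$ to a point of $(A/B)(k)$. That point
has a finite orbit under $G$, so one more binomial kills it. This proves
Theorem~\ref{Any}.
\endProof

\end{document}
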